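\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rd}{\mathcal{R}_d}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Arveson--Douglas Constants through Veronese Embeddings}
\author{Claude}
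\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A13; Secondary 14B05, 14N05, 30H20, 47B35}
\keywords{Arveson--Douglas conjecture, Drury--Arveson space, Fock space, multiplicity, subproduct system, Veronese embedding}

\begin{document}

\begin{abstract}
By the recent solution of the Arveson--Douglas conjecture, the matrix of commutators of a homogeneous quotient of the Drury--Arveson space has norm $O(1/n)$ in degree $n$. We prove that the best constant in this estimate never increases under Veronese embeddings. This comes from an optimal, dimension-free inequality that holds for every subproduct system. We then show that the estimate has an exact asymptotic constant, that this constant is invariant under Veronese embeddings, and that in positive dimension it is the limit of the best constants along the Veronese tower. The negative part of the commutator matrix detects smoothness and, for hypersurface singularities, computes the largest multiplicity. Every sufficiently high Veronese embedding of a smooth variety of positive dimension has commutator norm exactly $1/n$ in each degree $n\geq1$.
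\end{abstract}

\maketitle

\section{Introduction}

The Arveson--Douglas conjecture \cite{Arv05,Dou06} predicts that, after homogeneous polynomial relations are imposed on the $d$-shift, its coordinates still almost commute with their adjoints, at a rate governed by the dimension of the zero set. It was recently proved by Bruce--Dor-On \cite{BD} and, independently, by Ding--Fang--Tang \cite{DFT}. We study the best constant in their estimate and its behaviour under Veronese embeddings.

Let $d\geq2$, let $\Rd=\C[z_1,\dots,z_d]$, and let $H_d^2$ be the Drury--Arveson space. Throughout, $I\triangleleft\Rd$ is a homogeneous ideal, not necessarily radical, whose projective scheme $X=\operatorname{Proj}(\Rd/I)\subset\PP^{d-1}$ is non-empty. The quotient module $Q_I=H_d^2\ominus I=\bigoplus_{n\geq0}Q_n$ carries the compressions $R_1,\dots,R_d$ of the coordinate multipliers. It is \emph{$p$-essentially normal} if all $[R_i^*,R_j]$ lie in the Schatten class $\mathcal S_p$. The conjecture asserts this for $p>\dim X+1$.

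For $k\geq1$ put $N_k=\binom{d+k-1}{k}$, and let $I^{(k)}\triangleleft\cR_{N_k}$ be the preimage of $I$ under the substitution
\begin{equation}\label{eq:ver}
w_\alpha\mapsto\sqrt{k!/\alpha!}\;z^\alpha,\qquad|\alpha|=k.
\end{equation}
This ideal defines the image $\nu_k(X)$ of $X$ under the normalised Veronese embedding. Arici, Ge and Gerontogiannis \cite[Theorem A]{AGG} showed that, for radical $I$ and $p>\dim X+1$, the module $Q_I$ is $p$-essentially normal if and only if $Q_{I^{(k)}}$ is. Their comparison loses factors that grow with $k$.

By \cite{BD,DFT}, both modules are in fact always $p$-essentially normal in this range, because $\|[R_i^*,R_j]|_{Q_n}\|=O(1/n)$. Earlier cases include principal ideals \cite{GW08} and smooth varieties \cite{EE15}, and inhomogeneous ideals are treated in \cite{DFT2}. The constants in \cite{BD,DFT} come from compactness arguments. To measure them in a way that does not depend on the choice of orthonormal coordinates, we consider the self-adjoint matrix
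\[
C_n(I)=\big([R_i^*,R_j]|_{Q_n}\big)_{i,j=1}^d
\]
acting on $Q_n^{\oplus d}$, and we put
\[
\eps_n(I)=\|C_n(I)\|,\qquad K(I)=\sup_{n\geq1}n\,\eps_n(I).
\]
Thus $K(I)$ is the best constant in the Arveson--Douglas estimate for the whole matrix of commutators. Our first result compares an ideal with its Veronese embeddings without any loss.

\begin{theoremA}[Theorem \ref{thm:angle} and Corollary \ref{cor:A}]
For all $k,n\geq1$,
\[
1-\eps_n(I^{(k)})^2\ \geq\ \prod_{|j|<k}\big(1-\eps_{kn+j}(I)^2\big)^{k-|j|},
\]
with equality for $I=(0)$. Consequently $K(I^{(k)})\leq K(I)$.
\end{theoremA}

In particular, if $S_\alpha$ are the compressed multipliers of $Q_{I^{(k)}}$, then
\[
\|[S_\alpha^*,S_\beta]\|_{\mathcal S_p}^p\leq1+K(I)^p\sum_{n\geq1}n^{-p}\dim Q_{kn}.
\]
The proof of Theorem A uses neither \cite{BD,DFT} nor commutativity, and the inequality holds for all subproduct systems.

Our second result shows that asymptotically the comparison is an equality. We write $C_n(I)_-$ for the negative part of $C_n(I)$.

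\begin{theoremB}[Corollary \ref{cor:limit} and Theorem \ref{thm:B}]
The limits $\lim_nn\|[R_i^*,R_j]|_{Q_n}\|$ and
\[
\kappa(I):=1+\lim_{n\to\infty}n\|C_n(I)_-\|
\]
exist, and $\kappa(I^{(k)})=\kappa(I)$ for every $k\geq1$. If $X$ is not a finite set of reduced points, then also
\[
\lim_{n\to\infty}n\,\eps_n(I)=\max\{1,\kappa(I)-1\}=\inf_{k\geq1}K(I^{(k)})=\lim_{k\to\infty}K(I^{(k)}).
\]
\end{theoremB}

The number $\kappa(I)$ is given by an exact formula, as a supremum over the affine schemes that appear when $X$ is magnified. It turns out to measure the singularities of $X$. We say that $X$ has \emph{at most hypersurface singularities} if near each of its points it is cut out of a complex submanifold of $\PP^{d-1}$ by one equation.

\begin{theoremC}[Theorem \ref{thm:C}]
\leavevmode
\begin{enumerate}
\item $\kappa(I)=1$ if and only if the scheme $X$ is smooth. The ideal of every tangent cone of $X$ is generated in degrees at most $\kappa(I)$.
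\item If $X$ has at most hypersurface singularities, then $\kappa(I)=\max_{x\in X}\operatorname{mult}_xX$.
\item The set of values of $\kappa$ is $\{1\}\cup[2,\infty)$. Projectively equivalent schemes can have different values.
\end{enumerate}
\end{theoremC}

For principal ideals, the work of Guo--Wang \cite{GW08} bounds the constant in terms of the degree of the generator. Part (2) shows that asymptotically the degree is replaced by the largest multiplicity, and that this is exact. In the smooth case, Theorems A and C together determine the norms themselves.

\begin{corD}[Corollary \ref{cor:D}]
If $X$ is smooth and $\dim X\geq1$, then for all sufficiently large $k$,
\[
\eps_n(I^{(k)})=\frac1n\qquad\text{for every }n\geq1.
\]
\end{corD}

This is the smallest value possible in positive dimension. We also show that in each degree the norm for a Segre product is the larger of the norms for the two factors (Proposition \ref{prop:segre}). This is a sharp answer to \cite[Open Problem 4]{AGG}. We do not obtain an explicit upper bound on $\kappa(I)$ for arbitrary singularities; see Section \ref{sec:open}.

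The methods have several antecedents. The angles in Section \ref{sec:angle} are those of the martingale method for quantum spin chains \cite{FNW,Nac}, and multiplying their sines is an idea familiar from alternating projections \cite{SSW}. Degreewise limits of translated and rescaled ideals are central in \cite{BD,DFT}, from which we take the three results stated in Section \ref{sec:inputs}. Computing essential norms by limit operators is an established method for Toeplitz operators on the Fock space \cite{BI,FH}.

\section{Preliminaries}

\subsection{Subproduct systems and Veronese powers}
A \emph{subproduct system} \cite{SS09} over a Hilbert space $E$ is a family of closed subspaces $H_n\subset E^{\otimes n}$ with $H_0=\C$ and $H_{m+n}\subset H_m\otimes H_n$. Let $G_n$ be the projection onto $H_n$ and $1_a$ the identity of $E^{\otimes a}$. For $a,c\geq1$ and $b\geq0$ put
\[
\rho(a,b,c)=\big\|(G_{a+b}\otimes1_c)(1_a\otimes G_{b+c})-G_{a+b+c}\big\|,\qquad\eps_n(H)=\rho(1,n-1,1).
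\]
The operator inside the norm is the product of the projections $G_{a+b}\otimes1_c-G_{a+b+c}$ and $1_a\otimes G_{b+c}-G_{a+b+c}$. Hence $\rho\leq1$, and $\rho$ does not change if $E$ is replaced by a closed subspace containing $H_1$. The \emph{Veronese power} $H^{(k)}=(H_{kn})_{n\geq0}$ is a subproduct system over $E^{\otimes k}$, and
\begin{equation}\label{eq:rhoV}
\eps_n(H^{(k)})=\rho(k,kn-k,k).
\end{equation}

Let $\cP_n\subset\Rd$ be the space of forms of degree $n$, and take $E=\cP_1$. With the Drury--Arveson norm $\|z^\alpha\|^2=\alpha!/|\alpha|!$, the space $\cP_n$ is the space of symmetric tensors in $E^{\otimes n}$, and multiplication is symmetrisation. The spaces $Q_n=\cP_n\ominus I_n$ form a subproduct system, and $R_jf=G_{n+1}(f\otimes z_j)$ for $f\in Q_n$. We identify $(f_j)\in Q_n^{\oplus d}$ with $\sum_jf_j\otimes z_j$.

\begin{lemma}\label{lem:flip}
Let $F_n$ be the compression to $Q_n\otimes E$ of the flip $\tau$ of the first and last tensor factors of $E^{\otimes(n+1)}$. Then $C_n(I)=G_{n+1}-F_n$ and $\eps_n(I)=\eps_n(Q_I)$. Moreover, the subproduct system of $I^{(k)}$ is the $k$-th Veronese power of that of $I$.
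\end{lemma}

\begin{proof}
The matrix $(R_i^*R_j)$ is $G_{n+1}$. Each $f\in Q_n$ equals $\sum_iz_i\otimes R_i^*f$, so $\tau$ maps $\sum_jf_j\otimes z_j$ to $\sum_{i,j}z_j\otimes R_i^*f_j\otimes z_i$. Hence the matrix $(R_jR_i^*)$ is $F_n$. Since $\tau(G_n\otimes1)\tau=1\otimes G_n$ and $G_{n+1}\tau=G_{n+1}$, we get
\[
-C_n(I)\tau=(G_n\otimes1)(1\otimes G_n)-G_{n+1},
\]
where $C_n(I)$ is extended by zero. This gives the equality of norms.

The substitution \eqref{eq:ver} identifies the linear forms of $\cR_{N_k}$ isometrically with $\cP_k$. In degree $n$ it is then the orthogonal projection of $\operatorname{Sym}^n(\cP_k)$ onto its subspace $\cP_{kn}$. The orthogonal complement of the preimage of $I_{kn}$ is therefore $Q_{kn}$.
\end{proof}

For radical ideals, the last assertion is the unitary constructed in \cite{AGG}.

\subsection{The Fock space}
Let $\cF_d$ be the Hilbert space of entire functions in which the monomials form an orthogonal basis with $\|z^\alpha\|^2=\alpha!$. We write $a_j=\partial/\partial z_j$, so that $a_j^*$ is multiplication by $z_j$, and $N=\sum_ja_j^*a_j$. Rescaling each $\cP_n$ identifies $H_d^2$ unitarily with $\cF_d$. The coordinate multipliers become $M_j=a_j^*(N+1)^{-1/2}$. Let $P$ be the projection onto the closure of $I$, and let $Q=1-P$, so that $R_j=QM_jQ$. Since $Qa_j^*P=0$, we have
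\[
B_j:=[a_j,P]=Qa_jP
\]
on polynomials. Put
\[
\gamma_n(I)=\Big\|\sum_jB_j^*B_j\big|_{\cP_{n+1}}\Big\|.
\]

\begin{lemma}\label{lem:compress}
On $Q_n$, for $n\geq1$,
\begin{equation}\label{eq:compress}
n[R_i^*,R_j]=\delta_{ij}-R_i^*R_j-B_iB_j^*.
\end{equation}
Moreover $1+n\|C_n(I)_-\|=\max\{1,\gamma_n(I)\}$. If $X$ is not a finite set of reduced points, then
\begin{equation}\label{eq:epsgamma}
n\,\eps_n(I)=\max\{1,\gamma_n(I)-1\}\qquad(n\geq1).
\end{equation}
\end{lemma}

\begin{proof}
On $Q_n$ we have $(n+1)R_i^*R_j=Qa_ia_j^*Q-B_iB_j^*=\delta_{ij}+nR_jR_i^*-B_iB_j^*$. This is the standard compression identity \eqref{eq:compress}. It says that $nC_n(I)=1-G_{n+1}-W_n$, where $W_n=(B_iB_j^*)$ is positive and has norm $\gamma_n(I)$. Next,
\begin{equation}\label{eq:euler}
\sum_jQa_j^*B_j=QNP=0,
\end{equation}
so $G_{n+1}W_n=0$. The formula for the negative part follows, and so does $nC_n(I)\leq1$.

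If $X$ is not a finite set of reduced points, it has a non-zero Zariski tangent vector. In suitable orthonormal coordinates this means that $z_1^n,z_1^{n-1}z_2\in Q_n$ for all $n\geq1$. The vector $f=(z_1^{n-1}z_2,-z_1^n,0,\dots,0)$ satisfies $\sum_jz_jf_j=0$, so $G_{n+1}f=W_nf=0$. Hence $1$ is an eigenvalue of $nC_n(I)$, and \eqref{eq:epsgamma} follows.
\end{proof}

\subsection{The Arveson--Douglas theorem}\label{sec:inputs}
The following three results are used from Section \ref{sec:limit} onwards. For an ideal $J\triangleleft\cR_s$, homogeneous or not, let $\overline J$ be its closure in $\cF_s$. Let $\cA(J)$ be its closure among entire functions under locally uniform convergence. For a polynomial $p$, let $p^*(\partial)$ be the Fock adjoint of multiplication by $p$.

\begin{theorem}[{\cite[Theorem A]{BD}, \cite[Theorem A]{DFT}}]\label{thm:AD}
We have $K(I)<\infty$. Equivalently, the operators $B_j$ are bounded.
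\end{theorem}

\begin{theorem}[{\cite[Proposition 4.2]{BD}}]\label{thm:unique}
Suppose that $g\in\cA(J)$, that $p^*(\partial)g=0$ for all $p\in J$, and that $e^{-|\zeta|^2/2}|g(\zeta)|$ has at most polynomial growth. Then $g=0$.
\end{theorem}

Every element of $\cF_s\ominus\overline J$ satisfies the last two hypotheses. Therefore
\begin{equation}\label{eq:synth}
\cA(J)\cap\cF_s=\overline J.
\end{equation}
Also $\cA(J)\cap\cR_s=J$, by Krull's intersection theorem applied at each point.

\begin{theorem}[{\cite[Theorem C]{DFT}}]\label{thm:div}
Consider a compact family of rows $A$ of forms in $s+1$ variables, all of the same length and degree, which generate ideals with a common Hilbert function. For each $r>0$ there are $r'>r$ and $C$ such that the following holds for all $A$ in the family. If $g$ is holomorphic and square-integrable on $\{|\zeta|<r'\}\subset\C^s$, and lies locally in the ideal generated by $A(\zeta,1)$, then $g=A(\zeta,1)h$ on $\{|\zeta|<r\}$ for a holomorphic $h$ with $\|h\|_{L^2(|\zeta|<r)}\leq C\|g\|_{L^2(|\zeta|<r')}$.
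\end{theorem}

\section{Commutator norms and Veronese embeddings}\label{sec:angle}

In this section we prove Theorem A. The idea is that $1-\rho^2$ is supermultiplicative when a block of tensor factors is cut in two.

\begin{theorem}\label{thm:angle}
Let $H$ be any subproduct system, and let $a,c\geq1$ and $b\geq0$. Then
\begin{equation}\label{eq:product}
1-\rho(a,b,c)^2\geq\prod_{i=0}^{a-1}\prod_{j=0}^{c-1}\big(1-\eps_{b+i+j+1}(H)^2\big).
\end{equation}
If $L\geq1$ and $\eps_n(H)\leq L/n$ for $b<n<a+b+c$, then
\begin{equation}\label{eq:cross}
\rho(a,b,c)\leq L\sqrt{\frac{ac}{(a+b)(b+c)}}.
\end{equation}
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:twostep}
1-\rho(a,b,c+c')^2\geq\big(1-\rho(a,b,c)^2\big)\big(1-\rho(a,b+c,c')^2\big).
\end{equation}
On $E^{\otimes(a+b+c+c')}$ consider the projections
\begin{gather*}
A_0=G_{a+b}\otimes1_{c+c'},\qquad A_1=G_{a+b+c}\otimes1_{c'},\qquad A_2=G_{a+b+c+c'},\\
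D_1=1_a\otimes G_{b+c}\otimes1_{c'},\qquad D_2=1_a\otimes G_{b+c+c'}.
\end{gather*}
They satisfy $A_0\geq A_1\geq A_2$, $D_1\geq D_2$ and $D_i\geq A_i$. Also
\begin{gather*}
\rho(a,b,c+c')=\|A_0(D_2-A_2)\|,\\
\rho(a,b,c)=\|A_0(D_1-A_1)\|,\qquad\rho(a,b+c,c')=\|A_1(D_2-A_2)\|.
\end{gather*}
Let $u$ be a unit vector in the range of $D_2-A_2$; if there is none, \eqref{eq:twostep} is trivial. Put $v=u-A_1u$. Then $\|v\|^2\geq1-\rho(a,b+c,c')^2$. Since $D_1u=u$, the vector $v$ lies in the range of $D_1-A_1$. Since $(1-A_0)A_1=0$, it follows that
\[
1-\|A_0u\|^2=\|(1-A_0)v\|^2\geq\big(1-\rho(a,b,c)^2\big)\|v\|^2.
\]
This proves \eqref{eq:twostep}. Reversing the order of the tensor factors and taking adjoints gives
\[
1-\rho(a+a',b,c)^2\geq\big(1-\rho(a,b,c)^2\big)\big(1-\rho(a',a+b,c)^2\big).
\]
Iterating the two inequalities yields \eqref{eq:product}.

For $x,x'\in[0,1]$ write $x*x'=1-(1-x)(1-x')$. This operation is associative and increasing in each variable. Suppose that $y,y'\in[0,1]$ satisfy $y\leq L^2x$ and $y'\leq L^2x'$. We claim that $y*y'\leq L^2(x*x')$. This is clear if $L^2x\geq1$ or $L^2x'\geq1$. Otherwise
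\[
y*y'\leq L^2x+L^2x'-L^4xx'\leq L^2(x*x').
\]
By induction, \eqref{eq:product} now gives
\[
\rho(a,b,c)^2\leq L^2\Big(1-\prod_{i,j}\big(1-(b+i+j+1)^{-2}\big)\Big).
\]
The product telescopes to $\frac{b(a+b+c)}{(a+b)(b+c)}=1-\frac{ac}{(a+b)(b+c)}$, which proves \eqref{eq:cross}.
\end{proof}

\begin{cor}\label{cor:A}
Theorem A holds. In addition,
\begin{equation}\label{eq:window}
n\,\eps_n(I^{(k)})\leq\max\Big\{1,\ \max_{|j|<k}\,(kn+j)\,\eps_{kn+j}(I)\Big\}.
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:angle} with $a=c=k$ and $b=kn-k$, using \eqref{eq:rhoV} and Lemma \ref{lem:flip}. The index $kn+j$ occurs $k-|j|$ times in \eqref{eq:product}, and the square root in \eqref{eq:cross} equals $1/n$. This gives the product inequality and \eqref{eq:window}.

If $\dim Q_1\geq2$, then $\eps_1(I)=\|G_1\otimes G_1-G_2\|=1$. Hence $K(I)\geq1$, and \eqref{eq:window} gives $K(I^{(k)})\leq K(I)$. If $\dim Q_1=1$, then $Q_n=Q_1^{\otimes n}$ and both constants vanish.

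For $I=(0)$, equation \eqref{eq:epsgamma} gives $\eps_n(I)=1/n$ and $\eps_n(I^{(k)})\geq1/n$. The product in Theorem A then equals $1-n^{-2}$, so equality holds.
\end{proof}

Let $I'\triangleleft\C[z'_1,\dots,z'_{d'}]$ define a non-empty scheme $X'$. The Segre embedding of $X\times X'$ is defined by the preimage $I\circ I'$ of $I+I'$ under $w_{ij}\mapsto z_iz'_j$. The next statement is an analogue of the tensorisation of maximal correlation \cite{Wit}.

\begin{prop}\label{prop:segre}
For all $n\geq1$ we have $\eps_n(I\circ I')=\max\{\eps_n(I),\eps_n(I')\}$. Moreover, $\|C_n(I\circ I')_-\|$ differs from $\max\{\|C_n(I)_-\|,\|C_n(I')_-\|\}$ by at most $\eps_n(I)\eps_n(I')$.
\end{prop}

\begin{proof}
As in Lemma \ref{lem:flip}, the subproduct system of $I\circ I'$ is $(Q_n\otimes Q_n')_n$, and its compressed flip is $F_n\otimes F_n'$. The operator $F_n$ is the identity on $Q_{n+1}\neq0$, and it is $-C_n(I)$ on the orthogonal complement. Hence, up to a zero summand, $C_n(I\circ I')$ is the direct sum of non-zero amplifications of $C_n(I)$ and $C_n(I')$ and of $-C_n(I)\otimes C_n(I')$. Both claims follow, since $\eps_n\leq1$.
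\end{proof}

\section{Limit ideals and the asymptotic constant}\label{sec:limit}

We now compute the limit of $\gamma_n(I)$ by magnifying $X$ by the factor $\sqrt n$. Put $s=d-1$ and write $\zeta$ for the variable in $\C^s$.

\subsection{Limit ideals}
For $u\in U(d)$ and $t>0$ define
\[
I^{u,t}=\{F(u(t\zeta,z_d)):F\in I\}\triangleleft\C[\zeta,z_d],\qquad J^{u,t}=I^{u,t}|_{z_d=1}\triangleleft\cR_s.
\]
The ideal $I^{u,t}$ is homogeneous, with the same Hilbert function as $I$. The ideal $J^{u,t}$ describes $X$ in an affine chart with \emph{centre} $[ue_d]$, magnified by $1/t$.

\begin{definition}
A sequence $(u_\nu,t_\nu)$ with $t_\nu\to0$ is \emph{convergent} if $u_\nu$ has a limit $u$ and each graded piece of $I^{u_\nu,t_\nu}$ converges in its Grassmannian. The limits of the graded pieces form a homogeneous ideal $I^\infty$. We call $J=I^\infty|_{z_d=1}$ a \emph{limit ideal} of $I$ at the point $[ue_d]$, and $(u,J)$ a \emph{limit pair}.
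\end{definition}

Every sequence with $t_\nu\to0$ has a convergent subsequence. The limit is unchanged if $t_\nu$ is multiplied by a factor tending to $1$. If $u_\nu=u$ is constant, then in each degree the limit is spanned by lowest-order terms in $\zeta$. Thus \emph{the ideal of each tangent cone of $X$ is a limit ideal}.

\begin{lemma}\label{lem:limit}
Let $(u_\nu,t_\nu)$ be convergent with limit pair $(u,J)$, and put $J_\nu=J^{u_\nu,t_\nu}$.
\begin{enumerate}
\item Each $p\in J$ is a limit of dehomogenisations $p_\nu\in J_\nu$ of forms in $I^{u_\nu,t_\nu}$ of a fixed degree.
\item Let $g_\nu$ be holomorphic on balls exhausting $\C^s$ and lie locally in the ideal generated by $J_\nu$. If $g_\nu\to g$ locally uniformly, then $g\in\cA(J)$.
\item If $J\neq(1)$, the centres lie within $O(t_\nu)$ of $X$. If the centres of another convergent sequence $(u'_\nu,t_\nu)$ lie within $O(t_\nu)$ of those of $(u_\nu,t_\nu)$, then the two limit ideals differ by a unitary map followed by a translation.
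\item There are $v_n\in U(d)$, for all $n\geq1$, such that $(v_n,n^{-1/2})$ is convergent with limit pair $(u,J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition, since $p$ is the dehomogenisation of a single form in $I^\infty$. Choose $e$ so that $I$ and $I^\infty$ are generated in degrees at most $e$.

For (2), take bases $A_\nu\to A$ of the degree $e$ pieces of $I^{u_\nu,t_\nu}$ and $I^\infty$. They generate the parts of these ideals in degrees $\geq e$, so they form a family as in Theorem \ref{thm:div}. Their dehomogenisations generate $J_\nu$ and $J$. By that theorem and Montel's theorem, on each ball $g=A(\zeta,1)h$ with $h$ holomorphic. Truncating the Taylor series of $h$ shows that $g\in\cA(J)$.

If the first claim in (3) fails, then along a subsequence the zero sets of $J_\nu$ leave every ball. Part (2) with $g_\nu=1$ then gives $J=(1)$. For the second claim, write
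\[
u_\nu^{-1}u'_\nu=\begin{pmatrix}U_\nu&b_\nu\\c_\nu&\lambda_\nu\end{pmatrix},\qquad b_\nu,c_\nu=O(t_\nu).
\]
The ideal $I^{u'_\nu,t_\nu}$ is the pull-back of $I^{u_\nu,t_\nu}$ by the same matrix with $b_\nu,c_\nu$ replaced by $b_\nu/t_\nu,\,c_\nu t_\nu$. Along a subsequence these matrices converge to one that acts on $\{z_d=1\}$ as $\zeta\mapsto(U\zeta+b)/\lambda$, with $U$ unitary and $|\lambda|=1$.

For (4), identify subspaces with their projections and put
\[
\delta(t)=\min_{v\in U(d)}\Big(\|v-u\|^2+\sum_{j\leq e}\|I_j^{v,t}-I_j^\infty\|^2\Big),
\]
using Hilbert--Schmidt norms. This function is semialgebraic, so it is monotone for small $t$ \cite[Chapter 2]{BCR}. As $\delta(t_\nu)\to0$, we get $\delta(t)\to0$ as $t\to0$. Let $v_n$ be a minimiser for $t=n^{-1/2}$. Any degreewise limit point of $I^{v_n,n^{-1/2}}$ contains the generators of $I^\infty$ and has the same Hilbert function, so it equals $I^\infty$.
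\end{proof}

For any ideal $J\triangleleft\cR_s$, let $P_J$ be the projection of $\cF_s$ onto $\overline J$, let $Q_J=1-P_J$, and define
\begin{equation}\label{eq:gamma}
\gamma(J)=\sup\Big\{\sum_{l=1}^s\|Q_J\partial_lp\|^2:p\in J,\ \|p\|\leq1\Big\}.
\end{equation}

\subsection{Higher commutators}
An operator $T$ on $\Rd$ is \emph{homogeneous of degree $e$} if $T\cP_n\subset\cP_{n+e}$ for all $n$. Let $\cB$ be the span of the bounded homogeneous operators all of whose iterated commutators with the $a_j$ and $a_j^*$ are bounded. It is a $*$-algebra, closed under these commutators. Let $\mathfrak A$ be the unital $*$-algebra generated by $P$, the $M_j$ and the $B_j$.

\begin{lemma}\label{lem:smooth}
We have $\mathfrak A\subset\cB$.
\end{lemma}

\begin{proof}
Consider operators $w\varphi(N)$, where $w$ is a word of length $l$ in the $a_j,a_j^*$ and the $r$-th differences of $\varphi$ are $O(n^{-l/2-r})$ for all $r\geq0$. They are bounded, and their span is closed under commutators with $a_j$ and $a_j^*$. Hence $M_j\in\cB$. It remains to prove that $P\in\cB$.

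From $B_j=Qa_jP$ and $[a_j^*,P]=-B_j^*$ we obtain
\begin{equation}\label{eq:harmonic}
[a_j^*,[a_j,P]]=B_j^*B_j-B_jB_j^*.
\end{equation}
Let $\mathcal D$ be the intersection of the domains of the powers of $N$. The Weyl unitaries $U_w=\exp\sum_j(w_ja_j^*-\bar w_ja_j)$, $w\in\C^d$, act smoothly on $\mathcal D$. Let $T$ be homogeneous, with norm on $\cP_n$ growing at most polynomially, and put $T(w)=U_wTU_w^*$. Its matrix coefficients between vectors of $\mathcal D$ are smooth, and
\[
\partial_{w_j}T(w)=[a_j^*,T](w),\qquad\partial_{\bar w_j}T(w)=-[a_j,T](w).
\]
For $r\in\{\frac12,\frac32,\dots\}$, call $T$ \emph{$r$-regular} if its matrix coefficients between unit vectors of $\mathcal D$ form a bounded set in the H\"older space $C^r(\C^d)$. Equivalently, all iterated commutators $T'$ of order less than $r$, including $T$ itself, are bounded, and $w\mapsto T'(w)$ is $\frac12$-H\"older in operator norm. Products and adjoints of $r$-regular operators are therefore $r$-regular.

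By \eqref{eq:harmonic}, the Laplacian of $P(w)$ is $4\sum_j(B_jB_j^*-B_j^*B_j)(w)$, which is bounded by Theorem \ref{thm:AD}. The interior estimates for the Laplacian \cite[Chapters 3 and 4]{GT} give, for smooth scalar functions on $\C^d$,
\[
\|\varphi\|_{C^{3/2}}\leq C(\|\varphi\|_\infty+\|\Delta\varphi\|_\infty),\qquad\|\varphi\|_{C^{r+2}}\leq C_r(\|\varphi\|_\infty+\|\Delta\varphi\|_{C^r}).
\]
By the first estimate, $P$ is $\frac32$-regular. If $P$ is $(r+1)$-regular, then the $B_j$ are $r$-regular, so $P$ is $(r+2)$-regular by the second. The lemma follows by induction.
\end{proof}

\subsection{Limit operators}
Fix $u\in U(d)$, and let $b_l=\sum_ju_{jl}a_j$ be the derivative along $ue_l$. Define an isometry $V_{u,n}:\cP_n\to\cF_s$ by first composing with $u$ and then applying
\[
\zeta^\alpha z_d^{\,n-|\alpha|}\mapsto\sqrt{(n-|\alpha|)!}\;\zeta^\alpha.
\]
Its range consists of the polynomials of degree at most $n$. We also write $a_l$ and $N$ for the corresponding operators on $\cF_s$. For $l<d$,
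\begin{equation}\label{eq:HP}
V_{u,n-1}b_l=a_lV_{u,n},\qquad V_{u,n}b_l^*=a_l^*V_{u,n-1},\qquad V_{u,n}b_d^*=(n-N)^{1/2}V_{u,n-1}.
\end{equation}
Furthermore, for $F\in\cP_n$,
\begin{equation}\label{eq:weight}
\sqrt{n!}\,F(u(n^{-1/2}\zeta,1))=\omega_n(N)V_{u,n}F,\qquad\omega_n(j)^2=\frac{n(n-1)\cdots(n-j+1)}{n^j}.
\end{equation}
Here $0\leq\omega_n(j)\leq1$, and $\omega_n(j)\to1$ for each fixed $j$. For $T$ homogeneous of degree $e$, put $T^{u,n}=V_{u,n+e}TV_{u,n}^*$.

\begin{prop}\label{prop:symbol}
Let $(u_\nu,n_\nu^{-1/2})$ be convergent with limit pair $(u,J)$. For homogeneous $T\in\mathfrak A$, the operators $T^{u_\nu,n_\nu}$ converge strongly to an operator $\sigma_{u,J}(T)$ on $\cF_s$. The map $\sigma_{u,J}$ respects products and adjoints, depends only on $(u,J)$, and satisfies
\[
\Big\|\sigma_{u,J}\Big(\sum_jB_j^*B_j\Big)\Big\|=\gamma(J).
\]
\end{prop}

\begin{proof}
Shifting $n_\nu$ by a fixed integer does not change the limit pair. It therefore suffices to find the strong limits of the generators and of their adjoints. We write $n=n_\nu$, $V=V_{u_\nu,n}$ and $T_\nu=T^{u_\nu,n}$, and we form the $b_l$ with $u_\nu$.

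Let $T\in\cB$ be homogeneous and let $f$ be a polynomial. Commuting $b_l$ past $T$ and using \eqref{eq:HP} shows that $\|a_lT_\nu f\|$ is bounded in $\nu$. Since $N$ has compact resolvent on $\cF_s$, the sequence $T_\nu f$ is relatively compact. Hence every weak limit point of $T_\nu$ is a strong limit point. The same applies to $T^*$.

\emph{The multipliers.} We have $a_j^*=\sum_l(u_\nu)_{jl}b_l^*$. By \eqref{eq:HP}, $(M_j)_\nu$ therefore converges to the scalar $u_{jd}$. Its adjoint converges weakly, and hence strongly.

\emph{The projection.} The operator $P_\nu$ is the projection onto $VI_n$. Let $f\in\cF_s$ and let $g$ be a weak limit point of $P_\nu f$. By \eqref{eq:weight}, the polynomials $\omega_n(N)P_\nu f$ lie in $J_\nu$. Along a subsequence they converge to $g$ weakly, and hence locally uniformly. Lemma \ref{lem:limit}(2) and \eqref{eq:synth} give $g\in\overline J$. Now let $p\in J$ and take $p_\nu\to p$ as in Lemma \ref{lem:limit}(1). For large $\nu$, the polynomials $\omega_n(N)^{-1}p_\nu$ lie in $VI_n$, and they converge to $p$. They are orthogonal to $f-P_\nu f$, so $f-g\perp p$. Thus $g=P_Jf$, and $P_\nu\to P_J$ strongly. Consequently $Q_\nu\to Q_J$.

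\emph{The commutators.} Put $Y_l=[b_l,P]=\sum_j(u_\nu)_{jl}B_j$. Pass to any subsequence along which all $(Y_l)_\nu$ and their adjoints converge strongly, and call the limits $Y_l^\infty$. Since $Y_l=QY_lP$, we have $Y_l^\infty=Q_JY_l^\infty P_J$. For $l<d$ and polynomials $f,g$, equation \eqref{eq:HP} gives
\[
\langle Y_l^\infty f,g\rangle=\langle P_Jf,a_l^*g\rangle-\langle P_Ja_lf,g\rangle.
\]
So $Y_l^\infty$ vanishes on $J^\perp$ and maps $p\in J$ to $Q_J\partial_lp$.

For $l=d$, write \eqref{eq:euler} as $\sum_lQb_l^*Y_l=0$. For a polynomial $f$ this gives
\[
Q_\nu(1-N/n)^{1/2}(Y_d)_\nu f=-n^{-1/2}\sum_{l<d}Q_\nu a_l^*(Y_l)_\nu f.
\]
The vectors $a_l^*(Y_l)_\nu f$ are bounded, so the right-hand side tends to zero. Hence $Y_d^\infty=Q_JY_d^\infty=0$.

The limits thus depend only on $J$, and $\sigma_{u,J}(B_j)=\sum_{l<d}\bar u_{jl}Y_l^\infty$. As $u$ is unitary, the image of $\sum_jB_j^*B_j$ is $\sum_{l<d}(Y_l^\infty)^*Y_l^\infty$, whose norm is $\gamma(J)$.
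\end{proof}

By Lemma \ref{lem:limit}(4), the map $\sigma_{u,J}$ is defined for every limit pair.

\begin{theorem}\label{thm:norm}
For every homogeneous $T\in\mathfrak A$,
\[
\lim_{n\to\infty}\|T|_{\cP_n}\|=\sup_{(u,J)}\|\sigma_{u,J}(T)\|,
\]
where the supremum is over all limit pairs of $I$.
\end{theorem}

\begin{proof}
Replacing $T$ by $T^*T$, we may assume that $T$ has degree zero. Put $\lambda_n=\|T|_{\cP_n}\|$. Lemma \ref{lem:limit}(4) and Proposition \ref{prop:symbol} give $\|\sigma_{u,J}(T)\|\leq\liminf\lambda_n$ for every limit pair. To bound $\lambda=\limsup\lambda_n$ from above, we localise a maximising vector.

Fix $0<h\leq1$. For $u\in U(d)$ put
\[
N_u=\sum_{l<d}b_l^*b_l,\qquad\chi_u=(1+h^2N_u)^{-d}.
\]
Note that $V_{u,n}N_u=NV_{u,n}$. The operator $\chi_u^{-1}$ is a fixed polynomial of degree $2d$ in the letters $hb_l,hb_l^*$, $l<d$. Moving $T$ to the right through each word writes $[T,\chi_u^{-1}]$ as a bounded number of terms $h^jwT'$. Here $j\geq1$, $w$ is a word of length less than $2d$ in these letters, and $T'$ is a $j$-fold commutator of $T$ with the $b_l,b_l^*$.

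The operators $T'$ are bounded uniformly in $u$, by Lemma \ref{lem:smooth}. The operators $\chi_uw$ are bounded uniformly in $u$ and $h$, as one sees on the eigenspaces of $N_u$. Since $\chi_uT-T\chi_u=\chi_u[T,\chi_u^{-1}]\chi_u$, we obtain
\begin{equation}\label{eq:ims}
\|\chi_uTf-T\chi_uf\|\leq Ch\|\chi_uf\|,
\end{equation}
with $C$ independent of $u$, $h$ and $f$.

The group $U(d)$ acts irreducibly on $\cP_n$. By Schur's lemma, the Haar averages $\int\chi_u^2\,du$ and $\int N_u\chi_u^2\,du$ act on $\cP_n$ as scalars $\alpha_n>0$ and $\beta_n$. Comparing traces gives
\[
\frac{\beta_n}{\alpha_n}\leq D_h:=\sum_{j\geq0}j\binom{j+d-2}{d-2}(1+h^2j)^{-2d}<\infty.
\]
Choose a unit vector $f\in\cP_n$ with $\|Tf\|=\lambda_n$. By \eqref{eq:ims} and Minkowski's inequality,
\[
\int\|T\chi_uf\|^2du\geq(\lambda_n-Ch)_+^2\,\alpha_n.
\]
Also $\int\|\chi_uf\|^2du=\alpha_n$ and $\int\langle N_u\chi_uf,\chi_uf\rangle\,du\leq D_h\alpha_n$. Hence there is $u_n\in U(d)$ such that the unit vector $g_n=\chi_{u_n}f/\|\chi_{u_n}f\|$ satisfies
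\[
\|Tg_n\|^2-\frac h{D_h}\langle N_{u_n}g_n,g_n\rangle\geq(\lambda_n-Ch)_+^2-h.
\]
In particular, $\langle N_{u_n}g_n,g_n\rangle$ is bounded in $n$, so the sequence $V_{u_n,n}g_n$ is relatively compact in $\cF_s$.

Pass to a subsequence along which $\lambda_n\to\lambda$, the vectors $V_{u_n,n}g_n$ converge in norm, and $(u_n,n^{-1/2})$ is convergent with limit pair $(u,J)$. Proposition \ref{prop:symbol} gives
\[
\|\sigma_{u,J}(T)\|^2\geq(\lambda-Ch)_+^2-h.
\]
Letting $h\to0$ completes the proof.
\end{proof}

\begin{cor}\label{cor:limit}
The limits $\lim_nn\|[R_i^*,R_j]|_{Q_n}\|$ and $\kappa(I)$ exist, and
\begin{equation}\label{eq:formula}
\kappa(I)=\max\Big\{1,\ \sup_J\gamma(J)\Big\},
\end{equation}
where $J$ runs over the limit ideals of $I$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:norm} to $\delta_{ij}Q-R_i^*R_j-B_iB_j^*$ and to $\sum_jB_j^*B_j$, and use Lemma \ref{lem:compress}.
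\end{proof}

\section{Singularities and Veronese embeddings}

In this section we evaluate \eqref{eq:formula}, starting with the basic properties of $\gamma$. Note that $\gamma(J)=0$ for $J=(0)$ and for $J=(1)$. Part (4) below rests on an identity of Newman--Shapiro \cite{NS}; for homogeneous $p$, estimates of this kind are due to Guo--Wang \cite{GW08}.

\begin{lemma}\label{lem:gamma}
Let $J\triangleleft\cR_s$ be a proper ideal.
\begin{enumerate}
\item $\gamma(J)$ is invariant under unitary maps and translations.
\item If $\eta$ is a non-empty tuple of new variables, then $\gamma(J+(\eta))=\max\{1,\gamma(J)\}$.
\item If $J$ is homogeneous and has a minimal generator of degree $e$, then $\gamma(J)\geq e$.
\item If $J=(p)$ with $p\neq0$, then $\gamma(J)\leq\deg p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Unitary invariance is clear. Let $J'$ be a translate of $J$. The corresponding Weyl unitary $U$ maps $p\in J$ to an exponential times an element of $J'$. Truncating the exponential approximates $Up$ and its first derivatives in norm by an element of $J'$ and its first derivatives. Hence $U\overline J=\overline{J'}$ and $\sum_l\|Q_{J'}\partial_lUp\|^2\leq\gamma(J')\|p\|^2$. Since $U^*\partial_lU-\partial_l$ is a scalar and $Q_Jp=0$, the left-hand side equals $\sum_l\|Q_J\partial_lp\|^2$. So $\gamma(J)\leq\gamma(J')$, and equality follows by symmetry.

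(2) An element of $J+(\eta)$ has the form $p_0(\zeta)+\sum_i\eta_ip_i(\zeta)+O(|\eta|^2)$, with $p_0\in J$ and arbitrary $p_i$. The sum in \eqref{eq:gamma} equals $\sum_l\|Q_J\partial_lp_0\|^2+\sum_i\|Q_Jp_i\|^2$. The claim follows, since $Q_J\neq0$ and the terms of the expansion are orthogonal.

(3) Choose a unit vector $p\in J_e$ orthogonal to all $\zeta_lJ_{e-1}$. Then $\partial_lp\perp J$, and the sum in \eqref{eq:gamma} is $\sum_l\|\partial_lp\|^2=e$.

(4) Leibniz's rule for $p^*(\partial)(pf)$ gives, for all polynomials $p$ and $f$,
\[
\|pf\|^2=\sum_\alpha\frac1{\alpha!}\|(\partial^\alpha p)^*(\partial)f\|^2.
\]
Applying this identity to each $\partial_lp$, we obtain
\[
\sum_l\|(\partial_lp)f\|^2=\sum_\alpha\frac{|\alpha|}{\alpha!}\|(\partial^\alpha p)^*(\partial)f\|^2\leq\deg p\cdot\|pf\|^2.
\]
Finally, $Q_J\partial_l(pf)=Q_J((\partial_lp)f)$.
\end{proof}

\begin{theorem}\label{thm:B}
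For all $k\geq1$ we have $\kappa(I^{(k)})=\kappa(I)$. If $X$ is not a finite set of reduced points, then
\[
\lim_{n\to\infty}n\,\eps_n(I)=\max\{1,\kappa(I)-1\}=\inf_{k\geq1}K(I^{(k)})=\lim_{k\to\infty}K(I^{(k)}).
\]
\end{theorem}

\begin{proof}
Let $k\geq2$, and let $\hat\nu_k:\C^d\to\C^{N_k}$ be the map given by \eqref{eq:ver}. It satisfies $\langle\hat\nu_k(z),\hat\nu_k(w)\rangle=\langle z,w\rangle^k$. So each $u\in U(d)$ induces a unitary $u^{(k)}$ with $\hat\nu_k\circ u=u^{(k)}\circ\hat\nu_k$. Order the coordinates so that
\[
\hat\nu_k(t\zeta,1)=\big(\sqrt k\,t\,(\zeta,\eta_t(\zeta)),\,1\big),
\]
where the entries of $\eta_t(\zeta)$ are constant multiples of $t^{|\alpha|-1}\zeta^\alpha$ with $2\leq|\alpha|\leq k$. The affine ideal of $I^{(k)}$ for the frame $u^{(k)}$ and the scale $\sqrt k\,t$ is then
\[
\{p(\zeta,\eta):p(\zeta,\eta_t(\zeta))\in J^{u,t}\}.
\]

Suppose that $(u_\nu,t_\nu)$ and $(u_\nu^{(k)},\sqrt k\,t_\nu)$ are convergent, with limit ideals $J$ and $J'$. Since $\eta_t\to0$, parts (1) and (2) of Lemma \ref{lem:limit} show that $p\in J'$ if and only if $p(\zeta,0)\in J$. That is, $J'=J+(\eta)$.

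After passing to a subsequence, every limit ideal of $I$ arises as such a $J$. By Lemma \ref{lem:limit}(3), every proper limit ideal of $I^{(k)}$ arises as such a $J'$ up to a unitary map and a translation, because the centres can be moved onto $\nu_k(X)$. Formula \eqref{eq:formula} and Lemma \ref{lem:gamma}(1),(2) now give $\kappa(I^{(k)})=\kappa(I)$.

Assume that $X$ is not a finite set of reduced points, and put $L=\max\{1,\kappa(I)-1\}$. By \eqref{eq:epsgamma}, $n\,\eps_n(I^{(k)})\to L$ for every $k\geq1$, so $K(I^{(k)})\geq L$. On the other hand, $\eps_1(I^{(k)})\leq1$, and for $n\geq2$ all indices $kn+j$ in \eqref{eq:window} exceed $k$. Hence
\begin{equation}\label{eq:tail}
K(I^{(k)})\leq\max\Big\{1,\ \sup_{n>k}n\,\eps_n(I)\Big\},
\end{equation}
and the right-hand side tends to $L$ as $k\to\infty$.
\end{proof}

Together with Theorem \ref{thm:AD}, Proposition \ref{prop:segre} similarly gives $\kappa(I\circ I')=\max\{\kappa(I),\kappa(I')\}$. Next, we identify the limit ideals at a hypersurface point.

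\begin{lemma}\label{lem:hyper}
Suppose that, in holomorphic coordinates $(v,y)$ centred at $x\in X$, the ideal sheaf of $X$ is generated by the coordinates $y$ and a function $f(v)$ that vanishes to finite order $\mu\geq1$. Then every limit ideal $J$ at $x$ satisfies $\gamma(J)\leq\mu$.
\end{lemma}

\begin{proof}
We may assume that $J\neq(1)$. By Lemmas \ref{lem:limit}(3) and \ref{lem:gamma}(1), we may also assume that the centres lie on $X$. Let $(v_\nu,0)$ be their coordinates, and let $\phi$ be the coordinate map. The maps
\[
\psi_\nu(\zeta)=t_\nu^{-1}\big(\phi([u_\nu(t_\nu\zeta,1)])-(v_\nu,0)\big)
\]
converge locally uniformly to a linear isomorphism $\psi$, and their inverses converge to $\psi^{-1}$.

On balls exhausting $\C^s$, the ideal sheaf of $J_\nu$ is the pull-back by $\psi_\nu$ of the ideal generated by $y$ and $f_\nu(v)=f(v_\nu+t_\nu v)/m_\nu$. We choose $m_\nu$ so that the largest Taylor coefficient of $f_\nu$ of degree at most $\mu$ has modulus one. Then $m_\nu\geq ct_\nu^\mu$ for some $c>0$. Along a subsequence, $f_\nu$ therefore converges locally uniformly to a non-zero polynomial $p$ of degree at most $\mu$. By Lemma \ref{lem:limit}(2), $J$ contains $\psi^*(p(v),y)$.

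Conversely, let $g\in J$, and let $g_\nu\in J_\nu$ converge to it as in Lemma \ref{lem:limit}(1). Then $(g_\nu\circ\psi_\nu^{-1})(v,0)=f_\nu h_\nu$ with $h_\nu$ holomorphic. The maximum principle, applied on circles on which $p$ does not vanish, shows that the $h_\nu$ are locally uniformly bounded. Hence $p$ divides $(g\circ\psi^{-1})(v,0)$, and so $J=\psi^*(p(v),y)$.

In orthonormal coordinates $(\zeta',\eta)$ adapted to the subspace $\psi^{-1}\{y=0\}$, this reads $J=(\tilde p(\zeta'))+(\eta)$ with $\deg\tilde p\leq\mu$. Lemma \ref{lem:gamma}(2),(4) gives $\gamma(J)\leq\mu$.
\end{proof}

We also record what happens for cones. Let $J\triangleleft\cR_{d-1}$ be a proper homogeneous ideal and $I=J\Rd$. Then $P=P_J\otimes1$ and $B_d=0$, so
\begin{equation}\label{eq:cone}
\gamma_n(I)=\max_{j\leq n}\gamma_j(J),\qquad\kappa(I)=\max\{1,\gamma(J)\}.
\end{equation}

\begin{theorem}\label{thm:C}
Statements \textup{(1)--(3)} of Theorem C hold.
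\end{theorem}

\begin{proof}
The case $X=\PP^{d-1}$, that is $I=(0)$, is clear, so we exclude it.

Tangent cones give limit ideals. By \eqref{eq:formula} and Lemma \ref{lem:gamma}(3), their ideals are generated in degrees at most $\kappa(I)$. If $\kappa(I)<2$, they are generated by linear forms, so all local rings of $X$ are regular. Conversely, if $X$ is smooth, Lemma \ref{lem:hyper} applies at every point with $\mu=1$ and gives $\kappa(I)=1$. This proves (1), and shows that $\kappa$ takes no value in $(1,2)$.

In the situation of Lemma \ref{lem:hyper}, $\mu$ is the multiplicity of $X$ at $x$, and the ideal of the tangent cone has a minimal generator of degree $\mu$. Together with that lemma and \eqref{eq:formula}, this proves (2).

For (3), fix an integer $m\geq2$. For $0\leq\theta\leq\pi/2$ consider
\[
J_\theta=\big(x^2,\ y^m\cos\theta+xy^{m-1}\sin\theta\big)+(x,y)^{m+1}\triangleleft\C[x,y].
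\]
The graded pieces of $J_\theta$ depend continuously on $\theta$, and only degrees up to $m+1$ contribute to \eqref{eq:gamma}. So $\gamma(J_\theta)$ is continuous in $\theta$. A computation on monomials gives $\gamma(J_0)=\gamma((x^2,y^m))=m$. The ideal $J_{\pi/2}$ has the minimal generator $y^{m+1}$, so $\gamma(J_{\pi/2})\geq m+1$. By \eqref{eq:cone}, $\kappa(J_\theta\cR_3)$ therefore takes every value in $[m,m+1]$. Finally, for $\theta<\pi/2$ we have $J_\theta=(x^2,(y+m^{-1}x\tan\theta)^m)$. These ideals are all linearly equivalent, while $\gamma(J_\theta)$ is not constant on $[0,\pi/2)$.
\end{proof}

\begin{cor}\label{cor:D}
Let $X$ be smooth with $\dim X\geq1$. There is $n_0$ such that $\eps_n(I)=1/n$ for all $n\geq n_0$, and $\eps_n(I^{(k)})=1/n$ for all $k\geq n_0$ and $n\geq1$.
\end{cor}

\begin{proof}
Since $\kappa(I)=1$, there is $n_0$ with $\gamma_n(I)\leq2$ for all $n\geq n_0$. The first claim follows from \eqref{eq:epsgamma}. For $k\geq n_0$, \eqref{eq:tail} gives $K(I^{(k)})\leq1$, while \eqref{eq:epsgamma} gives $n\,\eps_n(I^{(k)})\geq1$.
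\end{proof}

\begin{example}
Let $I=(z_1^\mu)$ with $\mu\geq2$. Lemma \ref{lem:gamma}(4) and \eqref{eq:epsgamma} give $K(I)\leq\mu-1$, and Theorem C gives $\kappa(I)=\mu$. By Theorems A and B, $K(I^{(k)})=K(I)=\mu-1$ for every $k$. Thus the inequality $K(I^{(k)})\leq K(I)$ is attained at every positive integer value.
\end{example}

\begin{example}
We compute the constants for the two examples in \cite{AGG}. The cubic $z_3(z_1^2+z_2^2)=z_1^3$ has a single singular point, which is a node. So it and all its Veronese embeddings have $\kappa=2$ and $n\,\eps_n\to1$.

The twisted cubic $\nu_3(\PP^1)$ has $\eps_n=1/n$ for all $n$, by the equality case of Theorem A. Hence it has $\gamma_n\leq2$, and its ideal has minimal generators of degree two. By \eqref{eq:cone}, the projective cone over it has $\kappa=2$ and $\eps_n=1/n$ for every $n\geq1$.
\end{example}

\section{Open problems}\label{sec:open}
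Three questions about the constants remain unresolved here.

\begin{enumerate}
\item By Theorem C(3), no formula for $\kappa(I)$ in terms of the scheme $X$ alone is possible, but there may be an optimal algebraic upper bound. For a saturated ideal, is $\gamma_n(I)$ at most the Gotzmann number of the Hilbert polynomial of $X$? For hypersurfaces this is Lemma \ref{lem:gamma}(4). We have not been able to decide it even for finite subschemes.
\item For smooth $X$ of positive dimension, the sequence $K(I^{(k)})$ is eventually constant. Is the same true for singular $X$?
\item Theorem \ref{thm:angle} applies to all subproduct systems, while the existence of $\lim_nn\,\eps_n$ was proved using the geometry of $X$. For which noncommutative subproduct systems does this limit exist, and when is it invariant under Veronese powers?
\end{enumerate}

\end{document}
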